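\documentclass[a4paper,preprint,3p,11pt,authoryear]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, allcolors=black]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{frontmatter}

\title{A short proof of the rough Ornstein-Uhlenbeck limit for long memory score-driven models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu and He showed that nearly unstable score-driven models with power law lag weights converge, after rescaling, to a rough Ornstein-Uhlenbeck process with Hurst parameter $H<1/2$. This paper gives a short proof of their theorem. Summing the recursion once produces a discrete fractional equation in which the limit can be taken directly, so the asymptotics of the renewal kernel are never computed. A comparison of dyadic lags shows that the parameter spends a vanishing fraction of its time in any bounded set, and this replaces a delocalization theorem for martingales. The proof uses only textbook tools, allows the same state dependent score variance as the original, and needs a single moment of order $p>1/H$.
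\end{abstract}

\end{frontmatter}

\section{Introduction}

In the score-driven models of \citet{creal2013} and \citet{harvey2013}, a time varying parameter is updated with the score of the latest observation. With finitely many lags these models are Markovian, and \citet{buccheri2021} obtained diffusion limits for them in the tradition of \citet{nelson1990}. The fractionally integrated specification of \citet{opschoor2019} instead weights the entire past by a power law, which calls for a different kind of limit.

Rough volatility \citep{gatheral2018} suggests what that limit should be. \citet{jaisson2016} derived an integrated rough square root process from nearly unstable Hawkes processes with heavy tailed kernels, and \citet{horst2023} proved convergence of the intensity itself. Recent discrete time results include the marked INAR limit of \citet{wang2026}. For long memory score-driven models, \citet{wu2025} proved that the rescaled parameter converges in the Skorokhod space to a rough Ornstein-Uhlenbeck (OU) process.

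Their proof, the only one we know, has two long parts. The first deals with the kernel. It proves $L^2$ convergence of the renewal sequence to a Mittag-Leffler density, establishes an invariance principle in H\"older spaces, applies the generalized fractional operators of \citet{horvath2024}, and compares the resulting auxiliary process with the model. The second deals with the conditional variance of the score, which is close to a constant only when the parameter is large. To show that the parameter leaves bounded sets, they reduce a weighted martingale sum, by blocking, truncation and coupling, to the delocalization theorem of \citet{gurel2014}.

This paper replaces both parts by short arguments. For the first, we take the limit in the partial sums of the recursion. The kernel that appears there is the tail sum of the lag weights, whose asymptotics are immediate from the hypotheses. For the second, we look back from a fixed time at $J$ dyadic lags. Each lag at which the parameter was small contributes a fixed amount to a certain second moment. The contributions come from distinct terms of one geometric progression, so their total is only $\mathcal O(J^{2/p})$. Hence the parameter was large at most of the lags. Both arguments rest on one pair of elementary bounds for the renewal sequence.

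Several ingredients are borrowed. The moving average representation, the use of Parseval's identity to bound shifts of the renewal sequence, and the reduction of the martingale limit to an occupation estimate are in \citet{wu2025}. The integrated form of the limiting equation also occurs there, in the proof that two descriptions of the limit agree. Proving tightness by Kolmogorov's criterion and then identifying limit points through an integrated equation is the scheme of \citet{horst2023}; see also \citet{abijaber2021}. The tail sums form a discrete resolvent of the first kind \citep{gripenberg1990}, and our lower bound on the renewal function is classical \citep{erickson1973}. Logarithmically many scales also underlie the barrier argument of \citet{gurel2014}, and \citet{friesen2024} obtains occupation densities for Volterra processes from a conditional variance bound and stochastic sewing. We have not seen the moment argument of Proposition~\ref{prop:occupation} elsewhere.

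Section~\ref{sec:model} recalls the model and derives the identities we need. Section~\ref{sec:main} states the theorem and contains the whole proof. Section~\ref{sec:example} gives a volatility example, and Section~\ref{sec:conclusion} concludes.

Notation. We fix $\alpha\in(1/2,1)$ and put $H=\alpha-1/2$. The norm of $L^p(\Pb)$ is $\|\cdot\|_p$. Positive constants $c,C$ may change from line to line but never depend on $n$ or on time indices, and $n$ is always taken large. For $\beta>0$ and $f\in\mathcal C([0,1])$, let $I^\beta f(t)=\Gamma(\beta)^{-1}\int_0^t(t-s)^{\beta-1}f(s)\,\dd s$. The beta integral gives $I^\beta I^{\beta'}=I^{\beta+\beta'}$.

\section{The model and its summed form}\label{sec:model}

Let the lag weights satisfy
\[
    \phi_i>0,\qquad \sum_{i\ge1}\phi_i=1,\qquad \phi_i\sim Ki^{-1-\alpha}\quad(K>0),
\]
and let $0<a_n<1$, $a_n\uparrow1$, $\omega_n\neq0$ and $\theta\neq0$. In the $n$th model the parameter follows
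\begin{equation}\label{eq:model}
    \lambda_k=\omega_n+a_n\sum_{i=1}^k\phi_i(\lambda_{k-i}+\xi_{k-i}),\qquad k\ge0,
\end{equation}
so that $\lambda_0=\omega_n$. Here $\xi_k=S(\lambda_k)\nabla_k$ is the scaled score of the $k$th observation, written $\Delta M_k$ in \citet{wu2025}. We suppress the dependence on $n$ of $\lambda$, $\xi$ and the sequences $M,z,r,b$ defined below. All that we use about the scores is that they are adapted to a filtration $(\F_k)_{k\ge-1}$ and that
\begin{equation}\label{eq:score}
    \E[\xi_k\mid\F_{k-1}]=0,\qquad \E[\xi_k^2\mid\F_{k-1}]=U^2(\lambda_k)
\end{equation}
for a function $U$ not depending on $n$. By \eqref{eq:model}, $\lambda_k$ is $\F_{k-1}$ measurable.

Put $M_k=\xi_0+\dots+\xi_k$ and $z_k=\lambda_k+\xi_k$. Then \eqref{eq:model} reads
\begin{equation}\label{eq:ar}
    z_k-a_n\sum_{i=1}^k\phi_iz_{k-i}=\omega_n+\xi_k.
\end{equation}
This equation can be solved or summed. To solve it, let $r=\sum_{N\ge0}(a_n\phi)^{*N}$ be the renewal sequence. Thus $r_0=1$, $r_k=a_n\sum_{i=1}^k\phi_ir_{k-i}$ for $k\ge1$, and $r_k=0$ for $k<0$. We get
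\begin{equation}\label{eq:ma}
    z_k=\sum_{j=0}^kr_{k-j}(\omega_n+\xi_j).
\end{equation}
To sum it, define
\[
    b_j=1-a_n\sum_{i=1}^j\phi_i=(1-a_n)+a_n\sum_{i>j}\phi_i,\qquad j\ge0.
\]
When \eqref{eq:ar} is added over $0\le k\le m$, the coefficient of $z_{m-j}$ on the left is $b_j$. Therefore
\begin{equation}\label{eq:summed}
    \sum_{j=0}^mb_jz_{m-j}=(m+1)\omega_n+M_m.
\end{equation}
The same summation applied to the recursion for $r$ gives
\begin{equation}\label{eq:inverse}
    \sum_{j=0}^mb_jr_{m-j}=1,\qquad m\ge0.
\end{equation}

Identity \eqref{eq:summed} already shows the shape of the limit. Since $\sum_{i>j}\phi_i\sim(K/\alpha)j^{-\alpha}$, its left side is a Riemann sum for an ordinary integral plus a fractional integral of order $1-\alpha$. Its right side is a martingale with constant drift. We use \eqref{eq:ma} for estimates and \eqref{eq:summed} to identify the limit.

\section{Main result}\label{sec:main}

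We work under three assumptions.

\begin{assumption}\label{a1}
On each bounded set, $U$ is bounded above and below by positive constants, and $U(x)\to\gamma\in(0,\infty)$ as $|x|\to\infty$.
\end{assumption}

\begin{assumption}\label{a2}
There are $\kappa>0$ and $\mu\neq0$ with
\[
    n^\alpha(1-a_n)\to\frac{\kappa K\Gamma(1-\alpha)}{\alpha},
    \qquad
    \frac{\theta}{\sqrt n\,\omega_n}\to\mu.
\]
\end{assumption}

\begin{assumption}\label{a3}
There is $p>1/H$ with $\sup_n\max_{0\le k\le n}\|\xi_k\|_p<\infty$.
\end{assumption}

\begin{remark}
Assumptions~\ref{a1} and \ref{a2} are those of \citet{wu2025}. Their third assumption asks for the moment bound at every order, and so implies ours. They remark that one order $p>1/H$ is enough, although their written delocalization argument uses eighth moments. We fix $p$ from now on, and note that $p>2$.
\end{remark}

\begin{theorem}[\citealp{wu2025}, Theorem 1]\label{thm:main}
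Let Assumptions~\ref{a1}--\ref{a3} hold, and set
\[
    q_n=\frac{(1-a_n)\theta}{\omega_n},\qquad \Lambda^{(n)}_t=q_n\lambda_{\fl{nt}},\quad t\in[0,1].
\]
Then $\Lambda^{(n)}\Rightarrow\Lambda$ in $\mathcal D([0,1])$, where $\Lambda$ is the unique continuous solution of
\begin{equation}\label{eq:ou}
    \Lambda_t=\frac{\kappa}{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}(\theta-\Lambda_s)\,\dd s
    +\frac{\gamma\kappa\mu}{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}\,\dd W_s
\end{equation}
and $W$ is a standard Brownian motion.
\end{theorem}

The proof has three steps.
\begin{enumerate}[label=(\roman*)]
    \item Over $h$ periods, $z$ moves by at most order $h^H$ in $L^p$, and its conditional second moment is at least of order $h^{2H}$.
    \item These two bounds keep $\lambda$ outside any bounded set most of the time, so the rescaled martingale $M$ converges to a Brownian motion.
    \item The upper bound also gives tightness, and \eqref{eq:summed} identifies every limit point.
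\end{enumerate}

We use the Prokhorov, Skorokhod representation and stochastic Fubini theorems, together with three textbook results.
\begin{enumerate}[label=(T\arabic*)]
    \item\label{T1} \emph{Burkholder's inequality} \citep[Theorem 2.10]{hall1980}, combined with Minkowski's inequality in $L^{p/2}$. Martingale differences $d_j$ satisfy $\|\sum_jd_j\|_p^2\le C_p\sum_j\|d_j\|_p^2$ for $p\ge2$.
    \item\label{T2} \emph{Kolmogorov's criterion} \citep[Theorem 3.23 and Corollary 16.9]{kallenberg2002}. A process with $\E|X_t-X_s|^u\le C|t-s|^{1+\delta}$ for some $u,\delta>0$ has a continuous version. A sequence of continuous processes satisfying this bound uniformly, with tight initial values, is tight in $\mathcal C([0,1])$.
    \item\label{T3} \emph{The martingale functional central limit theorem} \citep[Theorem 18.2]{billingsley1999}, in Lyapunov form. Let $d_{n,k}$ be a martingale difference array with $\sum_{k\le n}\E|d_{n,k}|^p\to0$ for some $p>2$. If $\sum_{k\le nt}\E[d_{n,k}^2\mid\F_{k-1}]\to t$ in probability for each $t\in[0,1]$, then $\sum_{k\le nt}d_{n,k}$ converges weakly in $\mathcal D([0,1])$ to a standard Brownian motion.
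\end{enumerate}
Finally, the assumptions give $0<\inf U\le\sup U<\infty$ and
\begin{equation}\label{eq:sizes}
    |\omega_n|\le Cn^{-1/2},\qquad |q_n|\le Cn^{-H},\qquad 0<b_j\le C(j+1)^{-\alpha}\quad(0\le j\le n).
\end{equation}

\subsection{Moment bounds}

\begin{lemma}\label{lem:kernel}
For $1\le h\le n$,
\[
    \sum_{j\in\mathbb Z}(r_j-r_{j-h})^2\le Ch^{2H},
    \qquad
    \sum_{j=0}^hr_j^2\ge ch^{2H}.
\]
\end{lemma}

\begin{proof}
Let $\widehat\phi(v)=\sum_k\phi_k\ee^{\ii kv}$. Since $a_n<1$, the sequence $r$ is summable, with Fourier series $1/(1-a_n\widehat\phi)$. We have $\phi_k\ge ck^{-1-\alpha}$ for all $k\ge1$, and $1-\cos x\ge cx^2$ for $|x|\le\pi$. Taking real parts gives, for $0<|v|\le\pi$,
\[
    |1-a_n\widehat\phi(v)|\ge a_n\sum_{k\ge1}\phi_k(1-\cos kv)
    \ge cv^2\sum_{1\le k\le\pi/|v|}k^{1-\alpha}\ge c|v|^\alpha.
\]
By Parseval's identity,
\[
    \sum_{j\in\mathbb Z}(r_j-r_{j-h})^2
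    =\frac1{2\pi}\int_{-\pi}^{\pi}\frac{|1-\ee^{\ii hv}|^2}{|1-a_n\widehat\phi(v)|^2}\,\dd v
    \le C\int_0^\infty\frac{1-\cos hv}{v^{2\alpha}}\,\dd v\le Ch^{2\alpha-1}.
\]
The last integral is finite because $1<2\alpha<3$, and its dependence on $h$ follows by scaling.

For the lower bound, add \eqref{eq:inverse} over $0\le m\le h$. All terms are nonnegative, so \eqref{eq:sizes} and the Cauchy--Schwarz inequality give
\[
    h\le\Big(\sum_{j=0}^hb_j\Big)\Big(\sum_{j=0}^hr_j\Big)
    \le Ch^{1-\alpha}\,h^{1/2}\Big(\sum_{j=0}^hr_j^2\Big)^{1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:moments}
For $0\le k<k+h\le n$,
\begin{align}
    \|z_{k+h}-z_k\|_p&\le Ch^H,\label{eq:upper}\\
    \E[z_{k+h}^2\mid\F_{k-1}]&\ge ch^{2H}.\label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:ma}, $z_{k+h}-z_k=\sum_{j=0}^nw_j(\omega_n+\xi_j)$ with $w_j=r_{k+h-j}-r_{k-j}$. The Cauchy--Schwarz inequality for the drift and \ref{T1} for the martingale part yield
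\[
    \|z_{k+h}-z_k\|_p\le\big(|\omega_n|\sqrt{n+1}+C\big)\Big(\sum_jw_j^2\Big)^{1/2}\le Ch^H.
\]
Also, $z_{k+h}$ is the sum of an $\F_{k-1}$ measurable variable and $\sum_{j=k}^{k+h}r_{k+h-j}\xi_j$. Martingale differences are conditionally orthogonal, so \eqref{eq:score} gives
\[
    \E[z_{k+h}^2\mid\F_{k-1}]\ge(\inf U)^2\sum_{j=0}^hr_j^2\ge ch^{2H}.\qedhere
\]
\end{proof}

\subsection{Time spent in bounded sets}

The next proposition takes the place of the delocalization theorem.

\begin{proposition}\label{prop:occupation}
For every $R>0$,
\[
    \frac1n\sum_{k=0}^n\Pb(|\lambda_k|\le R)\to0.
\]
\end{proposition}

\begin{proof}
In this proof constants may depend on $R$. Put $A_k=\{|\lambda_k|\le R\}\in\F_{k-1}$. Fix integers $J\ge1$ and $m$ with $2^J\le m\le n$, and define
\[
    Y_j=2^{-jH}|z_m|\,\mathbf 1_{A_{m-2^j}},\qquad j=1,\dots,J.
\]
Apply Lemma~\ref{lem:moments} with $h=2^j$ and $k=m-2^j$. On $A_k$ we have $|z_m|\le R+|\xi_k|+|z_m-z_k|$. Hence \eqref{eq:upper} and \eqref{eq:lower} give, respectively,
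\[
    \E Y_j^p\le C,\qquad \E Y_j^2\ge c\,\Pb(A_{m-2^j}).
\]
For each outcome, the nonzero $Y_j$ are distinct terms of a geometric progression with ratio $2^{-H}$. Consequently
\[
    \sum_{j=1}^JY_j^2\le\frac{\max_jY_j^2}{1-2^{-2H}}\le C\Big(\sum_{j=1}^JY_j^p\Big)^{2/p}.
\]
Taking expectations and using Jensen's inequality, we obtain
\[
    \sum_{j=1}^J\Pb(A_{m-2^j})\le CJ^{2/p}.
\]
Now add over $2^J\le m\le n$. For each $j$, the index $m-2^j$ runs through all but $2^J$ of the values $0,\dots,n$. Dividing by $nJ$ gives
\[
    \frac1n\sum_{k=0}^n\Pb(A_k)\le CJ^{2/p-1}+\frac{2^J}{n}.
\]
Let $n\to\infty$ and then $J\to\infty$, recalling that $p>2$.
\end{proof}

\begin{proposition}\label{prop:noise}
The processes $W^{(n)}_t=M_{\fl{nt}}/(\gamma\sqrt n)$ converge weakly in $\mathcal D([0,1])$ to a standard Brownian motion.
\end{proposition}

\begin{proof}
Since $U$ is bounded, for every $R>0$,
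\[
    \E\Big[\frac1n\sum_{k=0}^n|U^2(\lambda_k)-\gamma^2|\Big]
    \le2\sup_{|x|>R}|U^2(x)-\gamma^2|+\frac Cn\sum_{k=0}^n\Pb(|\lambda_k|\le R).
\]
Letting $n\to\infty$ and then $R\to\infty$ shows that the left side tends to zero. Thus $d_{n,k}=\xi_k/(\gamma\sqrt n)$ satisfies the variance condition of \ref{T3}. Moreover, $\sum_{k\le n}\E|d_{n,k}|^p\le Cn^{1-p/2}\to0$.
\end{proof}

\subsection{Proof of the theorem}

We first put \eqref{eq:ou} in the form that corresponds to \eqref{eq:summed}.

\begin{lemma}\label{lem:equation}
Given a standard Brownian motion $W$, equation \eqref{eq:ou} has a unique continuous solution $\Lambda$, which is an adapted measurable functional of $W$. If a continuous process $Z$ on the same probability space satisfies
\begin{equation}\label{eq:integrated}
    I^{1-\alpha}Z=\kappa I^1(\theta-Z)+\gamma\kappa\mu W,
\end{equation}
then $Z=\Lambda$ almost surely.
\end{lemma}

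\begin{proof}
The Gaussian process $G_t=\Gamma(\alpha)^{-1}\int_0^t(t-s)^{\alpha-1}\dd W_s$ satisfies $\E(G_t-G_s)^2\le C|t-s|^{2H}$, so by \ref{T2} we may take it continuous. Equation \eqref{eq:ou} says that
\[
    (1+\kappa I^\alpha)\Lambda=\kappa I^\alpha\theta+\gamma\kappa\mu G.
\]
On $\mathcal C([0,1])$ the operator $(I^\alpha)^N=I^{N\alpha}$ has norm $1/\Gamma(N\alpha+1)$. Hence $\sum_{N\ge0}(-\kappa I^\alpha)^N$ converges and inverts $1+\kappa I^\alpha$, which proves the first claim.

Stochastic Fubini and the beta integral give $I^{1-\alpha}G=W$. So \eqref{eq:integrated} can be written as
\[
    I^{1-\alpha}\big[Z-\kappa I^\alpha(\theta-Z)-\gamma\kappa\mu G\big]=0.
\]
Applying $I^\alpha$ and differentiating shows that the bracket vanishes. Thus $Z$ solves \eqref{eq:ou}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Tightness.} Let $Z^{(n)}$ interpolate linearly between the values $Z^{(n)}_{k/n}=q_nz_k$, $0\le k\le n$. By \eqref{eq:sizes} and \eqref{eq:upper},
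\[
    \|Z^{(n)}_t-Z^{(n)}_s\|_p\le C|t-s|^H
\]
at grid points. The bound holds within a grid cell by linearity, because $H\le1$, and then for all $s,t$ by the triangle inequality. Since $pH>1$ and $\|Z^{(n)}_0\|_p\to0$, \ref{T2} shows that $(Z^{(n)})$ is tight in $\mathcal C([0,1])$. Furthermore,
\[
    \E\sup_{t\le1}|\Lambda^{(n)}_t-Z^{(n)}_t|^p
    \le C|q_n|^p\Big(\sum_{k=0}^n\E|\xi_k|^p+\sum_{k=0}^{n-1}\E|z_{k+1}-z_k|^p\Big)
    \le Cn^{1-pH}\to0.
\]
It therefore suffices to prove that $Z^{(n)}\Rightarrow\Lambda$.

\emph{Identification.} Put $g_n(s)=b_{\fl{ns}}/(1-a_n)$. For $t\in[0,1]$ and $m=\fl{nt}$, multiplying \eqref{eq:summed} by $\theta/(n\omega_n)$ gives the exact identity
\begin{equation}\label{eq:scaled}
    \int_0^{(m+1)/n}g_n(s)\,Z^{(n)}_{(m-\fl{ns})/n}\,\dd s
    =\theta\,\frac{m+1}{n}+\frac{\gamma\theta}{\sqrt n\,\omega_n}\,W^{(n)}_t.
\end{equation}
On the range of integration, $0<g_n(s)\le Cs^{-\alpha}$ by \eqref{eq:sizes}. From $\sum_{i>j}\phi_i\sim(K/\alpha)j^{-\alpha}$ and Assumption~\ref{a2}, for each $s>0$,
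\[
    g_n(s)=1+\frac{a_n}{1-a_n}\sum_{i>\fl{ns}}\phi_i
    \;\longrightarrow\;1+\frac{s^{-\alpha}}{\kappa\Gamma(1-\alpha)}.
\]

By tightness and Proposition~\ref{prop:noise}, every subsequence of $(Z^{(n)},W^{(n)})$ has a further subsequence converging weakly to a pair $(Z,W)$, with $Z$ continuous and $W$ a standard Brownian motion. By Skorokhod representation we may assume that the convergence is almost sure, and it is then uniform because the limits are continuous. Identity \eqref{eq:scaled} is preserved, since it is a relation between the two paths. Dominated convergence in \eqref{eq:scaled} gives, almost surely for all $t\in[0,1]$,
\[
    \int_0^t\Big(1+\frac{s^{-\alpha}}{\kappa\Gamma(1-\alpha)}\Big)Z_{t-s}\,\dd s=\theta t+\gamma\mu W_t.
\]
Multiplied by $\kappa$, this is \eqref{eq:integrated}. By Lemma~\ref{lem:equation}, $Z$ is the solution of \eqref{eq:ou} driven by $W$. Its law does not depend on the subsequence, so $Z^{(n)}\Rightarrow\Lambda$.
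\end{proof}

\begin{remark}
The proof also gives the joint convergence $(\Lambda^{(n)},W^{(n)})\Rightarrow(\Lambda,W)$. Proposition~\ref{prop:occupation} is an average over time, and we do not reprove the fixed time estimate of \citet[Lemma 13]{wu2025}. The average is all that the theorem requires.
\end{remark}

\section{An example for volatility models}\label{sec:example}

Let $y_k=\ee^{\ell(\lambda_k)}\varepsilon_k$, where the $\varepsilon_k$ are independent with density proportional to $\exp(-|x|^\nu/2)$, $\nu>0$. Suppose that $\ell'$ is continuous and positive, and that $\ell'(x)\to1$ as $|x|\to\infty$. With $S=1$ the score is
\[
    \xi_k=\ell'(\lambda_k)\Big(\frac\nu2|\varepsilon_k|^\nu-1\Big).
\]
The variable $|\varepsilon_k|^\nu/2$ has the gamma law with shape $1/\nu$ and unit scale. Hence \eqref{eq:score} holds with $U=\sqrt\nu\,\ell'$, and the scores have uniformly bounded moments of every order. Under Assumption~\ref{a2}, Theorem~\ref{thm:main} applies with $\gamma=\sqrt\nu$.

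The choice $\ell(x)=x$ is the Gamma-GED-EGARCH($\infty$) model of \citet{wu2025}. There $U$ is constant, so Proposition~\ref{prop:occupation} and the lower bounds in Lemmas~\ref{lem:kernel} and \ref{lem:moments} can be skipped. For $\ell(x)=x+\tanh x$, the score variance at the origin is four times its value at infinity. Proposition~\ref{prop:occupation} shows that this excess leaves no trace in the limit.

\section{Conclusion}\label{sec:conclusion}

The rough OU limit of long memory score-driven models follows from two bounds on the renewal sequence and the summed recursion. The upper bound gives tightness, the two bounds together control the time spent in bounded sets, and the summed recursion identifies the limit.

The uniform bounds on $U$ enter through Lemma~\ref{lem:moments} and Proposition~\ref{prop:noise}, whereas \eqref{eq:summed} holds for any score variance. The identification step may therefore be useful for the limits with state dependent diffusion coefficient that \citet{wu2025} propose as future work. That extension would need further moment estimates and a uniqueness theorem for the limiting equation, and we do not pursue it here.

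\end{document}
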